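\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Single-run discrimination of Jones polynomials with one quantum bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that approximating the Jones polynomial is complete for the one clean qubit model (DQC1) even when almost no accuracy is demanded. Let $V$ be its value at $e^{2\pi i/k}$ for a knot given as the trace closure of an $n$-strand braid, so that $|V|\le d^{n-1}$ with $d=2\cos(\pi/k)$. For each fixed $k=5$ or $k\ge7$ there is a $\gamma>0$ such that deciding whether $V/d^{n-1}$ is within $2^{-\gamma n}$ of $+1$ or of $-1$ is DQC1-complete. Completeness was previously known for $k=5$, for links, and at inverse polynomial precision. The remaining $k$ are classically easy, and for odd $k$ our promise is optimal up to the value of $\gamma$. The proof uses an amplification procedure that turns an inverse polynomial signal into an exponentially reliable answer with exactly one clean qubit, which settles two questions of Fujii \emph{et al.} It also lets a single run distinguish two knots, with exponentially small error, whenever their normalized values differ by an inverse polynomial.
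\end{abstract}

\maketitle

A quantum information processor can be useful even if almost all of its qubits are random. In deterministic quantum computation with one quantum bit (DQC1), a single polarized qubit controls a completely mixed register~\cite{KL}. Shor and Jordan showed that estimating the Jones polynomial at the fifth root of unity is complete for this model~\cite{SJ}. Passante, Moussa, Ryan and Laflamme implemented the algorithm in nuclear magnetic resonance (NMR), and distinguished closures of braids with four strands and three crossings with a success rate of $91\%$~\cite{Passante}. Later experiments used other hardware~\cite{Goktas} and have reached 15 strands and 104 crossings~\cite{Laakkonen}. All of them extract a trace by averaging, and the completeness theorem behind them requires a precision that improves as the braid grows. This letter shows that neither averaging nor precision is essential, and extends completeness to every root $e^{2\pi i/k}$ at which it can be expected. The results are theoretical and assume ideal gates.

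A DQC1 computation applies a circuit, generated classically in polynomial time, to one qubit in $\ket0$ and a completely mixed register, and then measures one qubit. A promise problem is in DQC1 if the probability of outcome $0$ is at least $q_+$ on yes instances and at most $q_-$ on no instances, for computable thresholds with $q_+-q_-\ge1/\mathrm{poly}$. Logarithmically many clean qubits give the same class~\cite{SJ}. Such a small gap is normally resolved by repetition, which consumes fresh polarization each time. Fujii \emph{et al.}~\cite{Fujii} showed that a \emph{constant} gap can be amplified within one run to exponentially small two-sided error, using \emph{two} clean qubits. They asked whether an inverse polynomial gap can be amplified, and whether one clean qubit suffices. Accordingly, the known hardness results for trace estimation at constant precision start from a constant gap~\cite{Fujii,JA}. In the query model, Shao recently obtained bounded-error DQC1 algorithms for symmetric Boolean functions, which depend only on the trace of a diagonal oracle~\cite{Shao}. We answer both questions of Ref.~\cite{Fujii} affirmatively for general circuits.

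The Jones polynomial takes the same value on all diagrams of a knot, so different values certify different knots. At $e^{2\pi i/k}$ it can be computed exactly in polynomial time for $k=1,2,3,4,6$, and is \#P-hard to compute for all other $k$~\cite{JVW}. For those other $k$, any approximation that separates two fixed absolute values is still \#P-hard~\cite{KupHard}. Quantum computers give additive approximations on an exponentially large scale~\cite{AJL}, and for plat closures these are BQP-complete at all such $k$~\cite{FLW,AA}. For trace closures, Jordan and Wocjan placed the problem in DQC1 for every fixed $k$~\cite{JW}. To our knowledge, hardness has been proved only in Ref.~\cite{SJ}, for $k=5$, inverse polynomial precision, and links with any number of components.

We describe knots by braids. The group $B_n$ is generated by the crossings $s_1,\dots,s_{n-1}$, and the writhe $w$ of a braid is its exponent sum. A braid is \emph{pure} if it permutes its strands trivially. Its trace closure is a knot exactly when the permutation is an $n$-cycle.

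Fix $k\ge3$, and put $A=ie^{-i\pi/2k}$ and $d=2\cos(\pi/k)$. We use the path model~\cite{Jones,AJL}, which for $k=5$ is the Fibonacci representation. Let $D_h(n)$ be the number of $n$-step walks from $1$ to $h$ on the path graph with vertices $1,\dots,k-1$. The Hermitian Temperley-Lieb generators $E_i$, which have eigenvalues $0$ and $d$, generate the algebra $\A_n=\bigoplus_h\mathrm{Mat}(D_h(n))$. Braids act unitarily through $\rho(s_i)=A+A^{-1}E_i$. The weighted trace is
\begin{equation}\label{markov}
\tr=d^{-n}\sum_h[h]\,\mathrm{Tr}_h,\qquad [h]=\frac{\sin(\pi h/k)}{\sin(\pi/k)},
\end{equation}
where $1\le[h]\le k$ and $\tr 1=1$. The Jones polynomial $V_b$ of the closure of $b\in B_n$ is given by
\begin{equation}\label{v}
v(b):=\frac{V_b(e^{2\pi i/k})}{d^{\,n-1}}=(-A^3)^{-w}\tr\rho(b),
\end{equation}
so $|v(b)|\le1$. On qubits we write $\tau$ for the normalized trace and $X,Z$ for Pauli operators. Gates act on one or two qubits and have efficiently computable entries. Three known facts will be needed.

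(i) Placing strands side by side gives a unital $*$-homomorphism $\A_n\otimes\A_{n'}\to\A_{n+n'}$, and $\tr(x\otimes y)=\tr x\,\tr y$~\cite{Jones}.

(ii) For $k=5$ or $k\ge7$, and $n\ge5$, the image of $B_n$ is dense in $\prod_h\mathrm{PU}(D_h(n))$. See Ref.~\cite{FLW}, or Corollary 1.2 and Theorem 1.3 of Ref.~\cite{KupDense}.

(iii) Given $b$ and $\delta$, one can find circuits $U_j$ and complex numbers $c_j$ with $|v(b)-\sum_jc_j\tau(U_j)|\le\delta$. The running time and $\sum_j|c_j|$ are polynomial in the size of $b$ and in $1/\delta$. This restates the algorithm of Ref.~\cite{JW}, which approximates the normalized trace of each summand by that of a circuit with logarithmically many clean ancillas. To remove $r$ ancillas, insert
\begin{equation}\label{ZS}
(\ket0\!\bra0)^{\otimes r}=2^{-r}\sum_{S\subseteq\{1,\dots,r\}}Z_S,\qquad Z_S=\prod_{i\in S}Z_i.
\end{equation}

The algorithm replaces the usual single controlled unitary by many weak rotations of the control qubit. Random Pauli operators make their combined effect nearly independent of the state of the register. A composite pulse then drives the control to one of its poles.

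\begin{theorem}\label{amp}
Let $U_1,\dots,U_J$ be $m$-qubit circuits and $c_j$ real numbers with $\sum_j|c_j|\le1$. Suppose that $\mu=\sum_jc_j\Real\tau(U_j)$ satisfies $|\mu|\ge\epsilon$. A control qubit starts in $\ket0$, and is to be measured as $0$ if $\mu>0$ and as $1$ if $\mu<0$.

(a) For any $p\ge1$, a randomized classical algorithm outputs a circuit on the control and $m$ other qubits which, with probability at least $1-2^{-p}$, has error at most $2^{-p}$ for every state of those qubits.

(b) For any $N\ge N_0=\mathrm{poly}(m,1/\epsilon)$, a deterministic classical algorithm outputs a circuit on the control and $m+N$ completely mixed qubits with error at most $2^{1-N/2}$.

The running times are polynomial in the input size, $1/\epsilon$, and $p$ or $N$.
\end{theorem}

\begin{proof}
Let $H=\sum_jc_j(U_j+U_j^\dagger)/2$, so that $\|H\|\le1$ and $\tau(H)=\mu$. For a list $P_1,\dots,P_K$ of Pauli products on the register, put
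\[
\bar H=\frac1K\sum_lP_lHP_l^\dagger ,
\]
and call $\|\bar H-\mu\|\le2$ the \emph{deviation} of the list. The average of $PHP^\dagger$ over all Pauli products is $\mu$ times the identity. As in approximate randomization~\cite{HLSW}, a short random list nearly achieves this average. The matrix Hoeffding inequality (Theorem 1.3 of Ref.~\cite{Tropp}), for $K$ independent centered terms of norm at most 2, gives
\begin{equation}\label{hoeff}
\Pr[\text{deviation}\ge\delta]\le2^{m+1}e^{-K\delta^2/32}.
\end{equation}
For (a) take $K=\lceil128(m+p+1)/\epsilon^2\rceil$. Except with probability $2^{-p}$, the deviation is at most $\epsilon/2$. Assume that it is. Then every eigenvalue of $\bar H$ has the sign of $\mu$ and modulus between $\epsilon/2$ and 1.

Let $C_j$ be the controlled $U_j$, which needs no ancillas~\cite{Barenco}. With $X$ acting on the control, put $X_j^+=C_jXC_j^\dagger$ and $X_j^-=C_j^\dagger XC_j$. Then $X_j^++X_j^-=X\otimes(U_j+U_j^\dagger)$, and so
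\[
X\otimes\bar H=\sum_{l,j,\pm}\frac{c_j}{2K}\,P_lX_j^\pm P_l^\dagger .
\]
The norms of the terms sum to at most 1. The exponential of each term is a rotation of the control conjugated by a known circuit. For Hermitian $T_a$ we have the Trotter bound $\|\prod_a e^{iT_a}-e^{i\sum_aT_a}\|\le\frac12(\sum_a\|T_a\|)^2$. Using $R=\lceil2/\epsilon\rceil$ slices therefore implements $e^{-iX\otimes\bar H/4}$ with error at most $1/(32R)\le\epsilon/64$.

Let $u_*\approx0.318$ solve $u=(1-u)^3$, and let $\theta_0=\arccos\sqrt{u_*}\approx0.972$. Following the Trotter circuit by $e^{i\theta_0X}$ gives a circuit $g_0$. For any unitary $g$, define operators on the register by $g_{ab}=\bra ag\ket b$ and $u(g)=g_{00}^\dagger g_{00}$. The probability of outcome 0 is the expectation of $u(g)$. By construction,
\[
\|u(g_0)-\cos^2(\theta_0-\bar H/4)\|\le\epsilon/32 .
\]
For $|x|\le1$, the derivative of $\cos^2(\theta_0-x/4)$ is $\frac14\sin(2\theta_0-x/2)\ge\frac18$. Hence the spectrum of $u(g_0)$ lies in $[u_*+\epsilon/32,1]$ if $\mu>0$, and in $[0,u_*-\epsilon/32]$ if $\mu<0$.

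We now combine Grover's $\pi/3$ sequence~\cite{Grover} with a bit flip. Let $\omega=e^{i\pi/3}$, let $\Omega=\mathrm{diag}(\omega,1)$ act on the control, and set
\[
g'=X\,g\,\Omega\,g^\dagger\,\Omega\,g .
\]
Write $u=u(g)$, and let $\psi$ be the isometry $g\ket0$. Then $g\Omega g^\dagger=1+(\omega-1)\psi\psi^\dagger$ and $\psi^\dagger\Omega\psi=1+(\omega-1)u$. Since $(\omega-1)^2=-\omega$,
\[
g'_{00}=g_{10}\left[\omega+(\omega-1)^2u\right]=\omega\,g_{10}(1-u).
\]
As $g_{10}^\dagger g_{10}=1-u$, we obtain the operator identity $u(g')=f(u)$ with $f(u)=(1-u)^3$.

This is the recursion for a tree of NOR gates, a classical amplifier~\cite{Valiant}. In the coordinate $\Lambda(u)=\ln[u/(1-u)]$,
\[
\frac{d\Lambda(f(u))}{d\Lambda(u)}=-\frac{3}{3-3u+u^2}.
\]
The modulus is at least 1 on $(0,1)$ and exceeds $4/3$ for $u\ge0.3$. If $u<0.3$ then $f(u)>0.3$. So the increasing map $f\circ f$, which fixes $0$, $u_*$ and $1$, stretches distances in $\Lambda$ by at least $4/3$. The initial distance from $\Lambda(u_*)$ is at least $\epsilon/8$, because $\Lambda'\ge4$. Also $|\Lambda(u_*)|<1$.

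Take the least $L$ with $(4/3)^L\epsilon/8\ge p+1$, and apply the recursion $2L$ times to $g_0$. The resulting circuit $G$ has $u(G)\ge1-e^{-p}$ if $\mu>0$ and $u(G)\le e^{-p}$ if $\mu<0$. It uses $g_0$ or its inverse $9^L=O((p/\epsilon)^8)$ times. This proves (a).

For (b), the list is drawn from the $N$ extra qubits, using an extractor as a sampler~\cite{Zuckerman}. Put $K_0=\lceil512(m+5+\log_2\epsilon^{-1})/\epsilon^2\rceil$. A list of length $K_0$ is described by $\lambda=2mK_0$ bits. By Eq.~(\ref{hoeff}), at most a fraction $\epsilon/16$ of these lists have deviation above $\epsilon/4$; call those lists bad. Let $N_0=\lambda^3$.

Trevisan's extractor~\cite{Trevisan}, built from a linear code, is a polynomial-time map $\mathrm{Ext}(x,z)\in\{0,1\}^\lambda$ on strings $x\in\{0,1\}^N$, with the following properties. It is linear over $\mathbb F_2$ in $x$ for each $z$. If $x$ is uniform on a set of at least $2^{N/2}$ strings and $z$ is uniform, the output is within statistical distance $\epsilon/16$ of uniform. The length of $z$ is $O\big(\log^2(16N/\epsilon)/\log(N/2\lambda)\big)$, which is $O(\log N)$ for $N\ge N_0$.

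It follows that fewer than $2^{N/2}$ strings $x$ give a bad list for more than a fraction $\epsilon/8$ of the $z$. For every other $x$, concatenating the lists over all $z$ gives a list of polynomial length and deviation at most $\epsilon/4+2\epsilon/8=\epsilon/2$. Each bit describing this list is a known parity of $x$. Its Pauli products can therefore be applied by controlled-$X$ and controlled-$Z$ gates from the qubits that hold $x$. Their phases are irrelevant, since they occur only in conjugations. Run the construction of (a) with these gates and $p=N$. The circuit is block diagonal in $x$, so its error is at most $2^{-N/2}+e^{-N}\le2^{1-N/2}$.
\end{proof}

\begin{corollary}\label{single}
Every problem in DQC1 can be decided by a single run with exactly one clean qubit, and with two-sided error $2^{-\Omega(M)}$, where $M$ is the total number of qubits. Any sufficiently large polynomial may be chosen for $M$.
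\end{corollary}

\begin{proof}
By Eq.~(\ref{ZS}), a circuit $U$ with $r$ clean qubits gives outcome 0 on its first qubit with probability
\[
\tfrac12+\tfrac12\sum_S\tau(Z_1UZ_SU^\dagger).
\]
Subtract $(q_++q_-)/2$, treat the constant term as a multiple of $\tau(1)$, and divide by $2^r$. The result has the form of $\mu$, with $\epsilon=(q_+-q_-)/2^{r+1}$. For logarithmic $r$ this is inverse polynomial, and Theorem~\ref{amp}(b) applies.
\end{proof}

To carry this reliability over to knots, circuits must be encoded in braids with an exponentially small defect and only a constant number of strands per qubit. The difficulty is that $\tr$ is not a trace over qubits, and no part of the state can be initialized. Shor and Jordan met it by storing a qubit wherever a block of logarithmic length has room for one~\cite{SJ}. We instead pool all the strands, and address the available qubits with Barrington's commutator method~\cite{Barrington}.

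\begin{lemma}\label{knots}
Fix $k=5$ or $k\ge7$. There is a constant $\ell$ with the following property. Let $W$ be a circuit on $M$ qubits made of gates $e^{i\theta P}$, where $P$ is a Pauli product of weight one or two. Then one can compute in polynomial time a braid $b$ on $n=8\ell M+1$ strands, whose closure is a knot, with $|v(b)-\tau(W)|\le2^{-M}$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $k^2d^{-\ell}\le1/2$, and call $\ell$ consecutive strands a \emph{site}. Split each summand of $\A_\ell$, of size $D$, according to
\[
\mathbb C^{D}=\big(\mathbb C^2\otimes\mathbb C^{\lfloor D/2\rfloor}\big)\oplus\mathbb C^{D\bmod2}.
\]
Let $Q\in\A_\ell$ project onto the first term in every summand. Let the Pauli operators of the site act on the factor $\mathbb C^2$ in every summand and vanish on $1-Q$. We call $Q$ the \emph{flag} of the site, and call the site \emph{good} when $Q=1$. By Eq.~(\ref{markov}), $\tr(1-Q)\le k^2d^{-\ell}\le1/2$.

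Take $8M$ sites and one spare strand. The flags commute with each other and with all the site Paulis. By (i), the trace on the algebra that these operators generate is computed as follows. Make each site good independently, with probability $\tr Q\ge1/2$, and then take $\tau$ over the qubits of the good sites.

For a Boolean function $\chi$ of the flags, regarded as a projection, and a Pauli product $P$ on one or two sites, define
\[
\Gamma(\chi,\theta,P)=e^{i\theta\chi P}.
\]
Call this gate \emph{elementary} if $\chi$ is the constant 1 or a single flag. Let $P'$ be a Pauli operator on one of the sites of $P$ that anticommutes with $P$. Then
\begin{align*}
\Gamma(\neg\chi,\theta,P)={}&\Gamma(1,\theta,P)\,\Gamma(\chi,-\theta,P),\\
\Gamma(\chi\wedge\chi',\theta,P)={}&\Gamma(\chi,\tfrac\theta2,P)\,\Gamma(\chi',\tfrac\pi2,P')\\
&\times\Gamma(\chi,-\tfrac\theta2,P)\,\Gamma(\chi',-\tfrac\pi2,P').
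\end{align*}
To check the second identity, fix the flags. If $\chi=0$, or $\chi'=0$, or a site of $P$ is not good, both sides equal 1. Otherwise the right side is $e^{i\theta P/2}(iP')e^{-i\theta P/2}(-iP')=e^{i\theta P}$. Hence, if $\chi$ is a formula of depth $t$ in $\wedge$ and $\neg$, then $\Gamma(\chi,\theta,P)$ is a product of at most $4^t$ elementary gates.

Store logical qubit $a$ in the $a$th good site. Let $\chi_{ia}$ state that site $i$ is the $a$th good site. Counting bits has efficiently constructible formulas of logarithmic depth~\cite{Wegener}, so $\chi_{ia}$ has one of depth $O(\log M)$. Replace each gate $e^{i\theta P}$ of $W$ on qubits $a,a'$ by
\[
\prod_{i\ne i'}\Gamma(\chi_{ia}\wedge\chi_{i'a'},\theta,P_{ii'}),
\]
where $P_{ii'}$ is $P$ placed on sites $i,i'$. Treat one-qubit gates likewise. This gives a product $\widetilde W$ of polynomially many elementary gates. Whenever at least $M$ sites are good, exactly one factor acts for each gate, so $\widetilde W$ acts as $W$ on the first $M$ good sites and trivially elsewhere. By Hoeffding's inequality, fewer than $M$ sites are good with probability at most $e^{-16M(3/8)^2}=e^{-9M/4}$. Thus
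\begin{equation}\label{defect}
|\tr\widetilde W-\tau(W)|\le2e^{-9M/4}\le2^{-M-1}.
\end{equation}

Next we turn elementary gates into braids. Let $\mathcal S=\prod_h\mathrm{SU}(D_h(3\ell))\subset\A_{3\ell}$. The braids of writhe zero form the commutator subgroup of $B_{3\ell}$, so $\rho$ maps them into $\mathcal S$. Their image is dense, by (ii), because commutators are insensitive to phases and generate $\mathcal S$. The pure braids among them form a subgroup of finite index. Since $\mathcal S$ is connected, this subgroup also has dense image. It is finitely generated because the commutator subgroup is~\cite{GorinLin}. The Solovay-Kitaev algorithm, which applies to any compact connected semisimple group~\cite{SK}, therefore approximates any given element of $\mathcal S$ to within $\delta$ by a pure braid of writhe zero, in time polynomial in $\log(1/\delta)$.

An elementary gate involves at most three sites. If these are among the first three, it lies in $\mathcal S$. Indeed, conjugation by $e^{i\pi P'/2}$ negates $\chi P$, which is therefore traceless in every summand. For other sites, conjugate by a braid that carries them to the first three places as ribbons of $\ell$ strands. This sends each crossing within a site to the same crossing within its destination. Crossings generate $\A_\ell$, so the conjugation only relabels the sites, and it preserves purity and writhe. We can thus approximate $\widetilde W$ to within $2^{-M-2}$ by $\rho(b_1)$, where $b_1$ is pure, has writhe zero and has polynomial length.

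It remains to join the strands into one component. Density was used for a similar purpose in Ref.~\cite{KupHard}. For $i=1,3,\dots,n-2$, let $x_i=s_is_{i+1}^{-1}$. This braid has writhe zero and lies in some window of $3\ell$ consecutive strands. In that window, find a pure braid $y_i$ of writhe zero with $\|\rho(x_iy_i)-1\|\le2^{-M-2}/n$. Set $b=b_1\prod_ix_iy_i$. Its permutation is a product in which every adjacent transposition occurs once, and so is an $n$-cycle. Its writhe is zero and $\|\rho(b)-\widetilde W\|\le2^{-M-1}$. Equations~(\ref{v}) and (\ref{defect}) complete the proof.
\end{proof}

\begin{theorem}\label{main}
Fix $k=5$ or $k\ge7$. There is a $\gamma>0$ such that the following problem is DQC1-complete under deterministic polynomial-time many-one reductions. The input is a braid $b$ on $n\ge2/\gamma$ strands whose closure is a knot, and $v(b)$ is promised to lie within $2^{-\gamma n}$ of either $+1$ or $-1$. Decide which is the case. The same holds with $0$ in place of $-1$.
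\end{theorem}

\begin{proof}
In both versions, the answer is the sign of $\Real v(b)-1/2$, which has modulus at least $1/4$. Use (iii) with $\delta=1/8$, absorb the phases of the $c_j$ into the circuits, and rescale. Theorem~\ref{amp}(b) then puts the problem in DQC1.

For hardness, take any problem in DQC1 and the circuit $G$ of Corollary~\ref{single}, on $M=1+m+N\le2N$ qubits. Let $q$ be its probability of outcome 0. Then $q$ is within $2^{1-N/2}$ of 1 on yes instances and of 0 on no instances. With $Z$ acting on the control, put
\[
W=G\,e^{i\alpha Z/2}\,G^\dagger e^{-i\alpha Z/2}.
\]
Up to a global phase, which cancels in $W$, the circuit $G$ can be written in the gates of Lemma~\ref{knots}~\cite{Barenco}. Since $\tau(Z)=0$ and $\tau(GZG^\dagger Z)=2q-1$,
\[
\tau(W)=1-(1-\cos\alpha)(1-q).
\]
Take $\alpha=\pi$ for the first version and $\alpha=\pi/2$ for the second. Lemma~\ref{knots} gives a knot on $n\le17\ell N$ strands. Its value $v(b)$ differs from $1$ on yes instances, and from $\cos\alpha$ on no instances, by at most $2^{2-N/2}+2^{-M}$. For large $N$ this is below $2^{-N/3}$, so $\gamma=1/(51\ell)$ suffices.
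\end{proof}

The estimate zero always approximates $V_b$ to within $d^{n-1}$. Theorem~\ref{main} shows that any approximation with error below $(1-2^{-\gamma n})d^{n-1}$ is already DQC1-hard. For odd $k$, including the case $k=5$ used in experiments, the exponential promise cannot be improved beyond the constant $\gamma$ unless all of DQC1 is classically easy.

\begin{theorem}\label{tight}
Fix an odd $k\ge5$. If $b\in B_n$ and $|v(b)-\zeta|\le d^{-2n}/4$ for some $\zeta\in\{+1,-1\}$, then $\zeta$ can be found in classical polynomial time.
\end{theorem}

\begin{proof}
The path graph has an even number of vertices, so its adjacency matrix has determinant $\pm1$ and is invertible modulo 2. Hence some $D=D_h(n)$ is odd. Let $T$ be the block of $(-A^3)^{-w}\rho(b)$ in that summand. Let $e^{i\theta_a}$, with $|\theta_a|\le\pi$, be the eigenvalues of $\zeta T$. Every summand contributes nonnegatively to $\Real(1-\zeta v(b))$, so Eq.~(\ref{markov}) gives
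\[
\frac{d^{-2n}}4\ge d^{-n}\sum_a(1-\cos\theta_a)\ge\frac{2d^{-n}}{\pi^2}\sum_a\theta_a^2 .
\]
Since $D\le d^n$, the Cauchy-Schwarz inequality yields $|\sum_a\theta_a|\le\pi/\sqrt8<\pi/2$. Therefore $\det(\zeta T)=\zeta\det T$ has positive real part, and $\zeta$ is the sign of $\Real\det T$. All crossings are conjugate, and for $n\ge2$ the rank of $E_1$ in this summand is $D'=D_h(n-2)$. Thus
\[
\det T=\big[(-A^{-2})^{D-D'}A^{-6D'}\big]^{w},
\]
a root of unity that can be computed in polynomial time. The case $n=1$ is trivial.
\end{proof}

We return to the task of Ref.~\cite{Passante}, which recognizes two kinds of error. An error is \emph{fatal} if two braids for the same knot are declared distinct, and \emph{passive} if distinct knots are not told apart. For braids $b,b'$ on at most $n$ strands, let $\Delta=|V_b-V_{b'}|/d^{n-1}$, evaluated at $e^{2\pi i/k}$.

\begin{corollary}\label{compare}
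Fix $k\ge3$. There is a circuit with one clean qubit, constructible in time polynomial in the sizes of $b,b'$ and in $1/\epsilon$ and $p$, whose single output bit has the following property. It reads ``distinct'' with probability at least $1-2^{-p}$ if $\Delta\ge\epsilon$, and at most $2^{-p}$ if $\Delta\le\epsilon/2$.
\end{corollary}

\begin{proof}
By (iii), $(V_b-V_{b'})/d^{n-1}$ is within $\epsilon/8$ of a combination $\xi=\sum_jc_j\tau(U_j)$ with polynomially bounded coefficients. In the two cases, $|\xi|^2\ge49\epsilon^2/64$ and $|\xi|^2\le25\epsilon^2/64$ respectively. Moreover,
\[
|\xi|^2=\Real\sum_{i,j}c_i\bar c_j\,\tau(U_i\otimes U_j^\dagger).
\]
Absorb the phases into the circuits, subtract $37\epsilon^2/64$, rescale, and apply Theorem~\ref{amp}(b) with $N\ge2p+2$.
\end{proof}

Fatal errors therefore have probability at most $2^{-p}$ for every pair of braids. So do passive errors for every pair with $\Delta\ge\epsilon$. Distinct knots with closer values may still go undetected. If the control has only polarization $\beta$, as in NMR, the final signal has $|\langle Z\rangle|\ge\beta(1-2^{1-p})$ and the correct sign. No circuit can give more than $\beta$ from this initial state, while the usual trace circuit gives a signal proportional to the trace itself.

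In summary, the trace closure problem at each fixed root $e^{2\pi i/k}$ is either classically easy, for $k=1,2,3,4,6$, or DQC1-complete. In the latter case it stays complete for knots whose values are exponentially close to the two extremes. A constant loss of signal, or a constant error in the normalized value, thus does not by itself make the problem easier. The price is circuit length. The polynomials above have high degree, and we have not shown that the amplification tolerates gate noise. Since Theorem~\ref{amp}(a) needs no qubits beyond those of the original trace circuit, shorter composite pulses could bring it within reach of small processors. It also remains to extend Theorem~\ref{main} to $k$ growing with the braid.

\end{document}
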